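\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\kk}{\mathbf k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Gin}{\mathfrak G_{\mathrm{inert}}}
\newcommand{\hGin}{\hat{\mathfrak G}_{\mathrm{inert}}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GRT}{\mathsf{GRT}_1}
\newcommand{\der}{\mathfrak{der}}
\newcommand{\out}{\mathfrak{out}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pent}{\mathrm{pent}}
\newcommand{\Out}{\mathrm{Out}}

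\title[An elementary proof of the stabilizer interpretation of $\mathsf{GRT}_1(\mathbf k)$]
{An elementary proof of the stabilizer interpretation of the
Grothendieck-Teichm\"uller group $\mathsf{GRT}_1(\mathbf k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriquez and Furusho identified $\GRT(\kk)$ with the stabilizer of a pair of outer
morphisms between the Lie algebras of infinitesimal braids with 3 and 4 strands. Their
proof relies on Ihara's computation of centralizers in sphere braid Lie algebras and on
Furusho's theorem that the pentagon relation implies the hexagon relation. We give a short
proof which needs neither result. It consists in solving one linear system by erasing
strands, and it yields both inclusions at once. The version for framed braids on the
sphere follows by splitting off a central summand.
\end{abstract}

\maketitle
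{\footnotesize\tableofcontents}

\section*{Introduction}

The prounipotent group $\GRT(\kk)$ and its Lie algebra $\grt$ are due to Drinfeld
\cite{Dr}, who described $\grt$ by explicit linear relations. Furusho \cite{F2} showed
that in degrees $\geq3$ the pentagon relation implies the others, and Bar-Natan and Dancso
\cite{BND} later simplified his proof. There are also descriptions of $\grt$ as a Lie
algebra of symmetries: of parenthesized chord diagrams \cite{BN,Fr}, and of the tower of
sphere braid Lie algebras with its symmetric group actions \cite{I2}.

Recently Enriquez and Furusho \cite{EF} found a description of this kind which involves
only the infinitesimal braid Lie algebras $\ft_3,\ft_4$ and the two morphisms
$\mu_{123}:u\mapsto u^{1,2,3}$ and $\mu_{124}:u\mapsto u^{1,2,4}$ between them. We give a
new proof of their three main results. In the statements, $\Gin$ is a Lie algebra which
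parametrizes inertia-preserving derivations $D_C$ of $\ft_3$ (see \S\ref{sec:grt}).

\begin{theorem}[\cite{EF}; see Thm.~\ref{thm:plane}]\label{thm:A}
$\grt$ is the set of $C\in\Gin$ for which one can find $D\in\der(\ft_4)$ and $X\in\ft_4$
with
\begin{equation}\label{eq:star}\tag{$*$}
D\mu_{123}=\mu_{123}D_C,\qquad (D+\ad_X)\mu_{124}=\mu_{124}D_C .
\end{equation}
\end{theorem}

\begin{theorem}[\cite{EF}; see Thm.~\ref{thm:sphere}]\label{thm:B}
Thm.~\ref{thm:A} remains true when $\ft_3,\ft_4$ are replaced by the framed sphere braid
Lie algebras $\mathfrak P_{\vec4},\mathfrak P_{\vec5}$, and $\mu_{123},\mu_{124}$ by
$u\mapsto u^{1,2,3,45}$, $u\mapsto u^{1,2,4,35}$.
\end{theorem}

\begin{theorem}[\cite{EF}; see Cor.~\ref{cor:group}]\label{thm:C}
The first projection identifies the stabilizer in $\exp(\hGin)\times\Out_1(\hat\ft_4)$ of
the pair of outer morphisms $(\overline\mu_{123},\overline\mu_{124})$ with $\GRT(\kk)$.
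The same holds on the sphere.
\end{theorem}

In \cite{EF}, the two inclusions of Thm.~\ref{thm:A} are proved separately. For one of
them, a derivation $D$ is written down and checked against each relation of $\ft_4$. For
the other, Ihara's centralizer theorem \cite[Prop.~3.3.1]{I1} is used to reach the pentagon
relation, and the theorem of \cite{F2} then supplies the remaining relations.

Our proof is a single chain of equivalences. The derivation $D$ exists if and only if $X$
and $-X^{1,2,4,3}$ solve the same linear system (Lem.~\ref{lem:extension}). This system has
at most one solution in degrees $>1$, and solvability forces the pentagon relation
(Lem.~\ref{lem:key}). Uniqueness gives $X=-X^{1,2,4,3}$, which is the 2-cycle relation.
The hexagon relation is then obtained by adding two copies of the inertia condition
(Lem.~\ref{lem:hexagon}), so that \cite{F2} is not needed. In place of Ihara's theorem we
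use only that a generator of a free Lie algebra commutes with no nonzero element of degree
$>1$.

Several ingredients are borrowed. The presentation of $\ft_4$ in Lem.~\ref{lem:presentation}
is stated, up to a change of generators, in \cite{EF}. The equations of our linear system,
the exchange of strands 3 and 4, and the idea of comparing terms by erasing strands also
appear there. Lem.~\ref{lem:free} is an elementary case of Ihara's theorem, and rests on
the classical decomposition of $\ft_4$ as a semidirect product (see \cite[\S5]{Dr}).
Lem.~\ref{lem:hexagon} is a variant of a known equivalence between two forms of the
relations of $\grt$ (\cite{Dr,I2}; see \cite[\S2.2]{F1}), and we claim no novelty for it.
All these facts are proved below. The one result we quote is Drinfeld's identification of
$\GRT(\kk)$ with the group obtained by exponentiating $\grt$, which is used only in
Cor.~\ref{cor:group}.

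Thms.~\ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:plane} and \S\ref{sec:sphere}.
In \S\ref{sec:stab} we linearize stabilizers of outer morphisms, and in \S\ref{sec:group}
we deduce Thm.~\ref{thm:C}.

All Lie algebras are over a commutative unital $\mathbb Q$-algebra $\kk$. If $\mathfrak a$
is graded, then $\mathfrak a[>1]$ is the sum of its components of degree $>1$,
$\der_1(\mathfrak a)$ is the sum of the components of positive degree of
$\der(\mathfrak a)$, and $\hat{\mathfrak a}$ is the degree completion of $\mathfrak a$
(written $\hat{\mathfrak a}\hat\otimes\kk$ in \cite{EF}).

\section{Characterization of $\grt$ via braids on the plane}\label{sec:plane}

We recall the definitions in \S\ref{sec:tn} and \S\ref{sec:grt}, set up and solve the
linear system in \S\ref{sec:aux}, and prove Thm.~\ref{thm:A} in \S\ref{sec:char}.

\subsection{The Lie algebras $\ft_n$}\label{sec:tn}

The graded Lie algebra $\ft_n$ has generators $t_{ij}=t_{ji}$ of degree 1
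($1\leq i\neq j\leq n$) and relations
\[
[t_{ij},t_{ik}+t_{jk}]=0,\qquad [t_{ij},t_{kl}]=0\qquad(i,j,k,l\text{ distinct}).
\]
The element $z_n:=\sum_{i<j}t_{ij}$ is central, and for $n=3$ the relations say exactly
this. Disjoint subsets $I_1,\dots,I_n$ of $\{1,\dots,m\}$ define a morphism
$\ft_n\to\ft_m$, $u\mapsto u^{I_1,\dots,I_n}$, by
$t_{ij}\mapsto\sum_{a\in I_i,\,b\in I_j}t_{ab}$. The morphism $\mu_{123}$ has a left
inverse, and we use it to view $\ft_3$ as a subalgebra of $\ft_4$.

Let $p_i$ be the endomorphism of $\ft_4$ which erases strand $i$: it kills the $t_{ij}$,
$j\neq i$, and fixes the other generators. Two rules will be used for $u\in\ft_3[>1]$.
\begin{itemize}
\item If one of $I,J,K$ is $\{i,j\}$, then $u^{I,J,K}$ commutes with $t_{ij}$.
\item $p_i(u^{I,J,K})$ is obtained by deleting $i$ from $I,J,K$. It is zero if one of these
sets becomes empty, since the corresponding morphism then has abelian image.
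\end{itemize}

\begin{lemma}\label{lem:free}
The ideal $\ker p_i$ is the free Lie algebra on the $t_{ij}$, $j\neq i$. Moreover, if
$u\in\ft_4[>1]$ commutes with $t_{ij}$, then:

(a) $p_iu=0$ implies $u=0$;

(b) $p_ku=0$ for $k\neq i,j$.

\noindent In particular, $\ad_{t_{ij}}$ is injective on $\ft_3[>1]$ for $i,j\leq3$, and
$\ft_4[>1]$ contains no nonzero central element of $\ft_4$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=4$ in the first claim. Let $\mathfrak f$ be the free Lie algebra
on $x_1,x_2,x_3$. For $\{a,b,c\}=\{1,2,3\}$, let $t_{ab}$ act on $\mathfrak f$ by the
derivation $x_a\mapsto[x_a,x_b]$, $x_b\mapsto[x_b,x_a]$, $x_c\mapsto0$. These three
derivations kill $s:=x_1+x_2+x_3$, so they commute with their sum, which is $-\ad_s$. Hence
$\ft_3$ acts on $\mathfrak f$. With $x_a=t_{a4}$, the formulas of this action are
equivalent to the relations of $\ft_4$ which involve the index 4. Therefore
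$\ft_4=\mathfrak f\rtimes\ft_3$ and $\ker p_4=\mathfrak f$.

(a) In a free associative algebra, only polynomials in a letter commute with that letter.
So the centralizer of $t_{ij}$ in the free Lie algebra $\ker p_i$ is $\kk t_{ij}$.

(b) The element $p_ku$ commutes with $p_kt_{ij}=t_{ij}$. It is killed by $p_i$, because
$p_ip_k$ has abelian image. So it vanishes by (a).

If $u\in\ft_3[>1]$ commutes with $t_{ij}$, where $i,j\leq3$, then $u=p_4u=0$ by (b). A
central $u\in\ft_4[>1]$ is killed by every $p_k$ by (b), hence is zero by (a).
\end{proof}

\subsection{The Lie algebras $\grt$ and $\Gin$}\label{sec:grt}

The Lie algebra $\ft_3$ is the direct sum of $\kk z_3$ and of the free Lie algebra on
$e_0:=t_{23}$ and $e_1:=t_{12}$; one has $e_\infty:=-e_0-e_1=t_{13}-z_3$. Put
$\fG:=\ft_3[>1]$. An element $C\in\fG$ is thus a Lie polynomial $C(e_0,e_1)$, and
$C^{i,j,k}=C(t_{jk},t_{ij})$. For example, $C^{3,1,2}=C(e_1,e_\infty)$. In this notation
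Drinfeld's definition reads as follows.

\begin{definition}[\cite{Dr}]
$\grt$ is the set of $C\in\fG$ such that
\begin{gather}
C+C^{3,2,1}=0,\label{eq:two}\\
C+C^{2,3,1}+C^{3,1,2}=0,\label{eq:hex}\\
[C,t_{12}]+[C^{1,3,2},t_{13}]=0,\label{eq:special}\\
\pent(C):=C^{2,3,4}+C^{1,23,4}+C^{1,2,3}-C^{12,3,4}-C^{1,2,34}=0.\label{eq:pent}
\end{gather}
\end{definition}

Let $\Gin$ be the set of $C\in\fG$ such that $[C,t_{23}]+[h_C,t_{13}]=0$ for some
$h_C\in\fG$. By Lem.~\ref{lem:free}, $h_C$ is unique. For $C\in\Gin$, the formulas
\[
D_C(t_{12})=0,\qquad D_C(t_{23})=[C,t_{23}],\qquad D_C(t_{13})=[h_C,t_{13}]
\]
send $z_3$ to $0$, so they define a derivation $D_C$ of $\ft_3$.

\begin{lemma}\label{lem:hexagon}
Let $C\in\fG$ satisfy \eqref{eq:two}. Then \eqref{eq:hex} and \eqref{eq:special} both hold
if and only if $C\in\Gin$ and $h_C=-C^{3,1,2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $C^{k,j,i}=-C^{i,j,k}$. Exchanging the indices 1 and 3 therefore shows
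that \eqref{eq:special} is equivalent to
\[
[C,t_{23}]-[C^{3,1,2},t_{13}]=0,
\]
which is the stated condition. Adding this equation to \eqref{eq:special}, and using
$[C,t_{12}+t_{23}]=-[C,t_{13}]$, we get $[C+C^{2,3,1}+C^{3,1,2},t_{13}]=0$. This gives
\eqref{eq:hex} by Lem.~\ref{lem:free}.
\end{proof}

\subsection{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:presentation}
$\ft_4$ is presented by the generators $z_4,t_{12},t_{13},t_{23},t_{14},t_{24}$ and the
following relations: $z_4$ is central; the relations of $\ft_3$ hold for the index sets
$\{1,2,3\}$ and $\{1,2,4\}$; and
\begin{equation}\label{eq:cross}
[t_{14},t_{23}]=[t_{13},t_{24}]=0.
\end{equation}
\end{lemma}

\begin{proof}
These relations hold in $\ft_4$. Conversely, assume them, and define $t_{34}$ by
$z_4=\sum_{i<j}t_{ij}$. For $\{i,j,k,l\}=\{1,2,3,4\}$ we have
\[
0=[t_{ij},z_4]=[t_{ij},t_{ik}+t_{jk}]+[t_{ij},t_{il}+t_{jl}]+[t_{ij},t_{kl}].
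\]
If $\{i,j\}\neq\{3,4\}$, two of the three terms vanish by assumption, so the third one does
too. The only relations left are $[t_{34},t_{i3}+t_{i4}]=0$ for $i=1,2$. They follow by
adding $[t_{i3},t_{i4}+t_{34}]=0$ and $[t_{i4},t_{i3}+t_{34}]=0$.
\end{proof}

For $C,h\in\fG$, consider the following system in the unknown $X\in\ft_4$:
\[
\mathrm S(C,h):\qquad [t_{12},X]=0,\qquad
[t_{14},[t_{23},\,C^{1,2,3}-h^{1,2,4}+X]]=0.
\]

\begin{lemma}\label{lem:extension}
Let $C\in\Gin$ and $X\in\ft_4$. A derivation $D$ satisfying \eqref{eq:star} exists if and
only if both $X$ and $X^*:=-X^{1,2,4,3}$ solve $\mathrm S(C,h_C)$. In that case $D$ can be
chosen in $\der_1(\ft_4)$.
\end{lemma}

\begin{proof}
Write $h=h_C$. Conditions \eqref{eq:star} prescribe $D$ on the images of $\mu_{123}$ and
$\mu_{124}$. The two prescriptions for $D(t_{12})$ are $0$ and $[t_{12},X]$, and the others
are
\begin{align*}
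D(t_{23})&=[C^{1,2,3},t_{23}], & D(t_{13})&=[h^{1,2,3},t_{13}],\\
D(t_{24})&=[C^{1,2,4}-X,t_{24}], & D(t_{14})&=[h^{1,2,4}-X,t_{14}].
\end{align*}
So we need $[t_{12},X]=0$, or equivalently $[t_{12},X^*]=0$. Assume this, and put
$D(z_4)=0$. The centrality of $z_4$ is then preserved. So are the relations of the two
copies of $\ft_3$, because $D_C$ and $D_C$ corrected by $-\ad_X$ obey the Leibniz rule on
them. By Lem.~\ref{lem:presentation}, $D$ exists if and only if the above values preserve
\eqref{eq:cross}, and it then lies in $\der_1(\ft_4)$.

If $[a,b]=0$, then $[[v,a],b]+[a,[w,b]]=[a,[b,v-w]]$. Hence \eqref{eq:cross} is preserved
if and only if
\[
[t_{14},[t_{23},C^{1,2,3}-h^{1,2,4}+X]]=0,\qquad
[t_{13},[t_{24},C^{1,2,4}-h^{1,2,3}-X]]=0.
\]
Exchanging the indices 3 and 4 turns the second equation into the first one, with $X^*$ in
place of $X$.
\end{proof}

\begin{lemma}\label{lem:key}
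Let $C,h\in\fG$ and $X\in\ft_4[>1]$. Then $X$ solves $\mathrm S(C,h)$ if and only if
\begin{equation}\label{eq:solution}
X=C^{4,12,3},\qquad h=-C^{3,1,2},\qquad \pent(C)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
R:=(C^{1,2,3}-C^{14,2,3})-(h^{1,2,4}-h^{1,23,4})+X.
\]
The element $C^{14,2,3}$ commutes with $t_{14}$, the element $h^{1,23,4}$ commutes with
$t_{23}$, and $[t_{14},t_{23}]=0$. So the system can be rewritten as
\[
[t_{12},X]=0,\qquad [t_{14},[t_{23},R]]=0.
\]
If the first two equalities of \eqref{eq:solution} hold, then $[t_{12},X]=0$ and
\begin{equation}\label{eq:R}
R=C^{1,2,3}+C^{4,12,3}+C^{4,1,2}-C^{14,2,3}-C^{4,1,23}=\pent(C)^{4,1,2,3}.
\end{equation}
Thus \eqref{eq:solution} implies that $X$ is a solution.

Conversely, let $X$ be a solution. Erasing each strand in turn gives
\[
p_1R=p_1X-C^{4,2,3},\qquad p_2R=p_2X+h^{1,3,4},\qquad p_3R=p_3X,\qquad p_4R=p_4X.
\]
As $X$ commutes with $t_{12}$, Lem.~\ref{lem:free}(b) gives $p_3R=p_4R=0$. We now apply
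Lem.~\ref{lem:free}(a) three times.
\begin{itemize}
\item $[t_{23},R]$ is killed by $p_4$ and commutes with $t_{14}$, so $[t_{23},R]=0$.
\item $R$ is killed by $p_3$ and commutes with $t_{23}$, so $R=0$.
\item $X-C^{4,12,3}$ is killed by $p_1$ (as $p_1R=0$) and commutes with $t_{12}$, so
$X=C^{4,12,3}$.
\end{itemize}
The equality $p_2R=0$ now reads $h^{1,3,4}=-C^{4,1,3}$, that is, $h=-C^{3,1,2}$. Finally
$\pent(C)=0$ by \eqref{eq:R}.
\end{proof}

\subsection{Characterization in terms of $\ft_3$ and $\ft_4$}\label{sec:char}

\begin{theorem}\label{thm:plane}
An element $C\in\fG$ lies in $\grt$ if and only if $C\in\Gin$ and \eqref{eq:star} holds for
some $D\in\der(\ft_4)$ and $X\in\ft_4$. One can then take $D\in\der_1(\ft_4)$ and
$X=C^{4,12,3}$.
\end{theorem}

\begin{proof}
Let $C\in\Gin$. By Lem.~\ref{lem:extension}, a pair $(D,X)$ exists if and only if there is
an $X$ such that $X$ and $X^*$ solve $\mathrm S(C,h_C)$. Since $C$ and $h_C$ have no
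component of degree 1, that of $X$ may be discarded. By Lem.~\ref{lem:key}, the condition
is therefore
\[
h_C=-C^{3,1,2},\qquad \pent(C)=0,\qquad C^{4,12,3}=(C^{4,12,3})^*.
\]
The last equality says that $(C+C^{3,2,1})^{3,12,4}=0$. It is equivalent to \eqref{eq:two},
as one sees by applying $p_1$. By Lem.~\ref{lem:hexagon}, the elements of $\Gin$ which
satisfy these three conditions are exactly the elements of $\grt$.
\end{proof}

\section{Characterization of $\grt$ via framed braids on the sphere}\label{sec:sphere}

We show that the framed Lie algebras differ from the planar ones by a central summand
(\S\ref{sec:framed}), and deduce Thm.~\ref{thm:B} (\S\ref{sec:char2}).

\subsection{The Lie algebras $\mathfrak P_{\vec{n+1}}$}\label{sec:framed}

The graded Lie algebra $\mathfrak P_{\vec{n+1}}$ has generators $\vec X_{ij}=\vec X_{ji}$
of degree 1 ($1\leq i,j\leq n+1$). The relations state that the $\vec X_{ii}$ are central,
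that $\sum_j\vec X_{ij}=0$ for each $i$, and that $[\vec X_{ij},\vec X_{kl}]=0$ for
distinct $i,j,k,l$.

\begin{lemma}\label{lem:split}
Setting $t_{ij}=\vec X_{ij}$ for $i\neq j\leq n$ gives a direct sum decomposition of Lie
algebras $\mathfrak P_{\vec{n+1}}=\ft_n\oplus\mathfrak c_n$, where $\mathfrak c_n$ is
abelian with basis $\vec X_{11},\dots,\vec X_{nn}$.
\end{lemma}

\begin{proof}
Use the linear relations to eliminate $\vec X_{k,n+1}=-\sum_{l\leq n}\vec X_{kl}$ and
$\vec X_{n+1,n+1}=2z_n+\sum_{k\leq n}\vec X_{kk}$. Modulo the relations with indices
$\leq n$, the relation $[\vec X_{ij},\vec X_{k,n+1}]=0$ becomes $[t_{ij},t_{ik}+t_{jk}]=0$.
The centrality of $\vec X_{n+1,n+1}$ is then automatic.
\end{proof}

The morphisms $\vec\mu_{123}:u\mapsto u^{1,2,3,45}$ and
$\vec\mu_{124}:u\mapsto u^{1,2,4,35}$ from $\mathfrak P_{\vec4}$ to $\mathfrak P_{\vec5}$
are defined on the $\vec X_{ij}$ by the same formula as in \S\ref{sec:tn}. They restrict to
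$\mu_{123}$ and $\mu_{124}$ on $\ft_3$, and they map $\mathfrak c_3$ into $\mathfrak c_4$.
For $C\in\Gin$, let $\vec D_C$ be the derivation of $\mathfrak P_{\vec4}$ which is $D_C$ on
$\ft_3$ and zero on $\mathfrak c_3$. It agrees on generators with the derivation $\vec D_C$
of \cite{EF}.

\subsection{Characterization in terms of $\mathfrak P_{\vec4}$ and $\mathfrak P_{\vec5}$}
\label{sec:char2}

\begin{theorem}\label{thm:sphere}
An element $C\in\fG$ lies in $\grt$ if and only if $C\in\Gin$ and there are
$\vec D\in\der(\mathfrak P_{\vec5})$ and $\vec X\in\mathfrak P_{\vec5}$ with
\begin{equation}\label{eq:starstar}\tag{$**$}
\vec D\vec\mu_{123}=\vec\mu_{123}\vec D_C,\qquad
(\vec D+\ad_{\vec X})\vec\mu_{124}=\vec\mu_{124}\vec D_C .
\end{equation}
\end{theorem}

\begin{proof}
Discarding the component of degree 0 of $\vec D$, we may assume
$\vec D\in\der_1(\mathfrak P_{\vec5})$. Such a derivation takes its values in
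$\mathfrak P_{\vec5}[>1]=\ft_4[>1]$. It preserves the center, so it kills $\mathfrak c_4$
by Lem.~\ref{lem:free}. Hence restriction to $\ft_4$ is a bijection
$\der_1(\mathfrak P_{\vec5})\to\der_1(\ft_4)$, which matches the inner derivations on both
sides. Equations \eqref{eq:starstar} hold trivially on $\mathfrak c_3$, and on $\ft_3$ they
are \eqref{eq:star}. We conclude by Thm.~\ref{thm:plane}.
\end{proof}

\section{Stabilizers of outer morphisms}\label{sec:stab}

Let $\mathfrak a,\mathfrak b$ be graded Lie algebras generated by finitely many elements of
degree 1. Write $\mathrm{Aut}_1(\hat{\mathfrak a})$ for the group of filtered automorphisms
of $\hat{\mathfrak a}$ which induce the identity on the associated graded. The exponential
is a bijection onto this group from $\der_1(\hat{\mathfrak a})$, the completion of
$\der_1(\mathfrak a)$. Let $\Out_1$ and $\out_1$ be the quotients of $\mathrm{Aut}_1$ and
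$\der_1$ by inner automorphisms and inner derivations; classes are denoted by $[\,\cdot\,]$.

For a graded morphism $\mu:\mathfrak a\to\mathfrak b$, the outer morphism $\overline\mu$ is
the class of $\mu:\hat{\mathfrak a}\to\hat{\mathfrak b}$ modulo composition with inner
automorphisms of $\hat{\mathfrak b}$. The group
$\Out_1(\hat{\mathfrak a})\times\Out_1(\hat{\mathfrak b})$ acts on outer morphisms by
$([\alpha],[\beta])\cdot\overline\mu=\overline{\beta\mu\alpha^{-1}}$.

\begin{lemma}\label{lem:log}
Let $A\in\der_1(\hat{\mathfrak a})$ and $B,B'\in\der_1(\hat{\mathfrak b})$.

(a) $[e^B]=[e^{B'}]$ if and only if $B'-B$ is inner.

(b) $([e^A],[e^B])$ fixes $\overline\mu$ if and only if $(B+\ad_X)\mu=\mu A$ for some
$X\in\hat{\mathfrak b}$.
\end{lemma}

\begin{proof}
Inner derivations form a closed ideal, so (a) follows from the Campbell-Hausdorff formula.
By (a), the pair fixes $\overline\mu$ if and only if $e^{B+\ad_X}\mu=\mu e^A$ for some $X$.
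Expanding the series for $\log$ and $\exp$ shows that this equality is equivalent to
$(B+\ad_X)\mu=\mu A$.
\end{proof}

\section{The stabilizer interpretation of $\GRT(\kk)$}\label{sec:group}

To obtain Thm.~\ref{thm:C}, it remains to see that $C$ determines the outer class of $D$ in
\eqref{eq:star}, and then to exponentiate.

We first recall the Lie algebra structure of $\Gin$. If two derivations $E,E'$ send an
element $t$ to $[u,t]$ and $[u',t]$, then $[E,E']$ sends it to $[E(u')-E'(u)-[u,u'],t]$.
Taking $t=t_{23}$ and $t=t_{13}$, and noting that $[D_C,D_{C'}]$ kills $t_{12}$ and $z_3$,
we see that $\Gin$ is stable under the Ihara bracket
$\langle C,C'\rangle:=D_C(C')-D_{C'}(C)-[C,C']$ and that
$D_{\langle C,C'\rangle}=[D_C,D_{C'}]$. The resulting morphism $\Gin\to\out_1(\ft_3)$ is
injective. Indeed, if $D_C=\ad_u$ we may take $u\in\fG$; then $[u,t_{12}]=0$, so $u=0$ and
$C=0$ by Lem.~\ref{lem:free}. Thus $\exp(C)\mapsto[e^{D_C}]$ makes $\exp(\hGin)$ a subgroup
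of $\Out_1(\hat\ft_3)$. By \cite[\S5]{Dr}, $\GRT(\kk)$ is the prounipotent group attached
to $\grt$ with the Ihara bracket, that is, the subgroup $\exp(\widehat{\mathfrak{grt}}_1)$
of $\exp(\hGin)$.

For a graded morphism $\mu:\ft_3\to\ft_4$, let $\stab(\overline\mu)$ be the Lie algebra of
pairs $(C,[B])\in\Gin\times\out_1(\ft_4)$ such that $(B+\ad_X)\mu=\mu D_C$ for some
$X\in\ft_4$.

\begin{theorem}\label{thm:lie}
The first projection is an isomorphism from
$\stab(\overline\mu_{123})\cap\stab(\overline\mu_{124})$ onto $\grt$. The same holds with
$\mathfrak P_{\vec5}$, $\vec D_C$, $\vec\mu_{123}$, $\vec\mu_{124}$ in place of $\ft_4$,
$D_C$, $\mu_{123}$, $\mu_{124}$.
\end{theorem}

\begin{proof}
The intersection consists of the pairs $(C,[D])$ where $D\in\der_1(\ft_4)$ satisfies
\eqref{eq:star} for some $X$. Its image is $\grt$ by Thm.~\ref{thm:plane}.

For injectivity, suppose that $C=0$. Then $X$ solves $\mathrm S(0,0)$, so it has degree 1
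by Lem.~\ref{lem:key}. Write
\[
X=a\,z_3^{1,2,3}+b\,z_3^{1,2,4}+c\,z_4+x_2t_{12}+x_3t_{13}+x_4t_{14}.
\]
The first three terms solve $\mathrm S(0,0)$, hence so does the sum of the last three. We
compute in the free Lie algebra $\ker p_1$. The first equation gives $x_3=x_4=0$. Since
$[t_{23},t_{12}]=[t_{12},t_{13}]$, the second one becomes
$x_2[t_{14},[t_{12},t_{13}]]=0$, so $x_2=0$. By \eqref{eq:star}, the derivation
$E:=D+a\,\ad_{z_3^{1,2,3}}$ then vanishes on the images of $\mu_{123}$ and $\mu_{124}$.
Moreover $E(z_4)$ is central and lies in $\ft_4[>1]$, so it is zero. Hence $E=0$ and $D$
is inner.

The bijection from the proof of Thm.~\ref{thm:sphere} identifies the intersection for the
sphere with the one for the plane.
\end{proof}

\begin{corollary}\label{cor:group}
The first projection induces group isomorphisms
\[
\mathrm{Stab}_{\exp(\hGin)\times\Out_1(\hat\ft_4)}(\overline\mu_{123},\overline\mu_{124})
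\;\simeq\;\GRT(\kk)\;\simeq\;
\mathrm{Stab}_{\exp(\hGin)\times\Out_1(\hat{\mathfrak P}_{\vec5})}
(\overline{\vec\mu}_{123},\overline{\vec\mu}_{124}).
\]
\end{corollary}

\begin{proof}
By Lem.~\ref{lem:log}, the pair $(\exp(C),[e^B])$ lies in the stabilizer if and only if
each homogeneous component of $(C,[B])$ lies in the intersection of Thm.~\ref{thm:lie}. By
that theorem, a suitable $B$ exists if and only if $C\in\widehat{\mathfrak{grt}}_1$. The
class $[B]$ is then unique, and so is $[e^B]$ by Lem.~\ref{lem:log}(a).
\end{proof}

\begin{remark}
In \cite[\S4]{EF}, the planar case of Thm.~\ref{thm:lie} is stated with $\out(\ft_4)$,
which should be read as $\out_1(\ft_4)$. Indeed, by Lem.~\ref{lem:presentation} there is a
derivation of degree 0 which fixes $z_4$ and kills the five other generators. It vanishes
on the images of $\mu_{123}$ and $\mu_{124}$, and it is not inner.
Thms.~\ref{thm:A}--\ref{thm:C} are not affected.
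\end{remark}

\end{document}
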